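# Energy barrier between persistent currents in a three-dimensional ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the barrier that protects a persistent current in a harmonically confined three-dimensional (3D) ring with a rotating weak link. The results are proved from the Gross-Pitaevskii equation, to leading order in the Thomas-Fermi limit. In a long ring, the lowest barrier over all paths is an elementary function of the flow speed through the link. We also prove that a stationary solitonic vortex lies at that height, with its core along a circular arc across the neck. Without the link, we obtain the limiting energy of the currents with non-quantized angular momentum. At every finite ring radius it has a corner halfway between consecutive winding numbers.

## I. Introduction

A superfluid in a ring keeps its winding number because an energy barrier separates each value from the next. A rotating weak link lowers this barrier, and the resulting phase slips show hysteresis [1]. Muñoz Mateo, Gallemí, Guilleumas and Mayol [2] studied the process by solving the 3D Gross-Pitaevskii equation (GPE) numerically in a harmonic ring. They found solitary waves with non-quantized angular momentum, and identified the barrier with the waves that sit in the link. In their example the link admits only a dark soliton, as in the 1D theory of phase slips [3].

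Wider links are crossed by vortex lines. Kumar *et al.* [4] estimated the barrier from the energy of a straight solitonic vortex [5]. Other works used imprinted vortices [6] or numerical solutions [7]. These approaches do not exclude cheaper paths, and they give no closed form for the barrier as a function of the flow.

Rigorous results are available in related settings. For uniform systems they cover metastable currents [8] and transition energies between winding numbers [9]. In traps, the leading energy of a vortex is its density-weighted length [10]. A saddle of such a length yields a stationary state, but the general argument does not determine its shape [11]. The shape has been obtained for nondegenerate closed geodesics and minimal submanifolds [12]. Here the vortex ends where the density vanishes, feels a flow, and has a degenerate orientation.

Let $n_w$ and $R_w$ be the peak density and the Thomas-Fermi radius at the neck. Let $v_0$ be the flow speed there relative to the link, and put $\Lambda=\ln(2\mu/\hbar\omega_\perp)$. We prove that the barrier of a long ring is

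$$
\Delta E\simeq\frac{\pi\hbar^2}{m}\,n_wR_w\,\Lambda\,F(\kappa),\qquad \kappa=\frac{mv_0R_w}{\hbar\Lambda},
$$

$$
F(\kappa)=1+\frac{\kappa-\arctan\kappa}{\kappa^3}-\kappa\Big(\frac\pi2-\arctan\kappa\Big).\tag{1}
$$

The value $F(0)=4/3$ also gives the barrier at any fixed ring radius and rotation rate (Theorem 2). In a long ring, a stationary vortex at the neck has the energy (1) (Theorem 3). Theorem 1 treats the ring without a link.

## II. Model

We use the trap of Ref. [2]. The position in the cross section is $y=(x,z)$, with $x=r_\perp-R$, and $s=R\theta$. The units of length, density, velocity and energy are $R_\perp=(2\mu/m\omega_\perp^2)^{1/2}$, $n_0=\mu/g$, $\hbar/mR_\perp$ and $\hbar^2n_0R_\perp/m$. With $\varepsilon=\hbar\omega_\perp/2\mu=e^{-\Lambda}$, the energy in the frame of the link is $H=E-\Omega L_z$, where

$$
E=\int\Big(\frac{|\nabla\psi|^2}2+\frac{|y|^2+U(\theta)}{2\varepsilon^2}|\psi|^2+\frac{|\psi|^4}{4\varepsilon^2}\Big),\qquad L_z=\int\operatorname{Im}(\bar\psi\,\partial_\theta\psi).\tag{2}
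$$

The link $U$ is fixed and smooth, with $0\le U<1$. It is either zero or has its only maximum at $\theta=0$. We close the trap outside the cloud by a hard wall at $|y|=b$, where $1<b<R$. The local Thomas-Fermi radius is $a=(1-U)^{1/2}$, with minimum $a_0$, and the Thomas-Fermi density is $\rho=(a^2-|y|^2)_+$.

We let $\varepsilon\to0$ in two regimes:

* **(F)** $R$ is fixed.
* **(L)** $R/\Lambda\to\infty$, with $R\le\Lambda^K$ for some fixed $K$. In (F) we set $K=1$.

Constants $c,C$ do not depend on $\varepsilon$. A quantity is *negligible* if it is bounded by a positive power of $\varepsilon$.

The ground state $\eta>0$ solves $\varepsilon^2\Delta\eta=(\eta^2+|y|^2-a^2)\eta$. We fix the particle number at $N=\int\eta^2$. Stationary states are the critical points of $H$ at this $N$. We shall use

$$
|\eta^2-\rho|\le C\varepsilon^{1/3}\ \text{ everywhere},\qquad |\eta^2-\rho|+|\nabla(\eta^2-\rho)|\le C\varepsilon\ \text{ where }\rho\ge c.\tag{3}
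$$

For the first bound, compare on a ball of radius $r_0=\varepsilon^{2/3}$ centered at $\mathbf r_0$. A supersolution is $\max\sqrt\rho+C\varepsilon r_0/(r_0^2-|\mathbf r-\mathbf r_0|^2)$. A subsolution is the first Dirichlet eigenfunction with central value $(\min\rho-\pi^2\varepsilon^2/r_0^2)_+^{1/2}$. For the second bound, note that

$$[-\varepsilon^2\Delta+\eta(\eta+\sqrt\rho)](\eta-\sqrt\rho)=\varepsilon^2\Delta\sqrt\rho .$$

In the bulk, the maximum principle gives $\eta-\sqrt\rho=O(\varepsilon^2)$. The Laplacian of this difference is then bounded, and interpolation bounds its gradient.

For $\psi=\eta u$, the Lassoued-Mironescu identity [13] gives $E[\psi]-E[\eta]=\mathcal E(u)$ at fixed $N$, where

$$
\mathcal E=\frac12\int\eta^2|\nabla u|^2+\mathcal E_p,\qquad \mathcal E_p=\frac1{4\varepsilon^2}\int\eta^4(1-|u|^2)^2 .
$$

With $j=\operatorname{Im}(\bar u\nabla u)$, we have for every region $S$

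$$
\big\||\psi|^2-\eta^2\big\|_2=2\varepsilon\sqrt{\mathcal E_p},\qquad \int_S\eta^2|j|\le\|\psi\|_{L^2(S)}\sqrt{2\mathcal E}.\tag{4}
$$

## III. Cross sections

A vortex separates the streamlines of one winding number from those of the next. We therefore describe it by an integer-valued function $w$ on the unit disk $D$. With $\rho_0=1-|y|^2$, its weighted length and its mean winding are

$$
P(w)=\int_D\rho_0|Dw|,\qquad \mathcal M(w)=\frac2\pi\int_D\rho_0\,w .
$$

Sets are identified with their indicator functions. For $|\beta|<\pi/2$, define

$$
d_\beta=\frac{2x-(1+|y|^2)\sin\beta}{2\cos\beta},\qquad A_\beta=D\cap\{d_\beta>0\}.
$$

The cap $A_\beta$ is bounded by an arc of curvature $\tan\beta$ orthogonal to $\partial D$, and $|\nabla d_\beta|=1$ on this arc. Integration along the arc gives $P$. The first variation $dP=\pi\tan\beta\,d\mathcal M$, which follows from Eq. (6) below, then gives $\mathcal M$:

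$$
P=4\cot^2\!\beta\,(1-\beta\cot\beta),\qquad \mathcal M=\frac12-\frac\beta\pi+\frac{\cot\beta}\pi\Big(\frac{3P}4-1\Big).\tag{5}
$$

These equations define $P=f(\mathcal M)$ on $[0,1]$, and we extend $f$ with period one. It is even, with $f(1/2)=4/3$, and it vanishes at the integers with infinite slope. On $(0,1)$ it is smooth, with $f'=\pi\tan\beta$ and $f''<0$. The function

$$B(\ell)=f(\ell)-\pi\kappa\ell$$

is therefore largest on $[0,1]$ at the point $\ell_*$ where $\tan\beta=\kappa$. Substitution in Eq. (5) gives $B(\ell_*)=F(\kappa)$.

We need the following weighted isoperimetric inequality. Its proof uses the standard variation formulas for densities [14].

**Lemma 1.** *If $w$ is integer valued and $P(w)<\infty$, then $\rho_0w$ is integrable and $P(w)\ge f(\mathcal M(w))$. For $0<\mathcal M(w)<1$, equality holds only for a rotated cap.*

*Proof.* First consider sets with prescribed $\mathcal M$. A minimizer $A$ exists by compactness in $BV_{\rm loc}$, since the total weight is finite. Its boundary in $D$ is smooth [15]. Let $\nu$ be the outer normal, $k$ the curvature and $p=y\cdot\nu$. The Euler equation and its first integral on each component are

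$$
k-2p/\rho_0=\lambda,\qquad \rho_0p+\lambda\rho_0^2/4=C_0 .\tag{6}
$$

Hence $k=\lambda/2+2C_0/\rho_0^2$. A component that approaches $\partial D$ has $C_0=0$, so it is a circular arc orthogonal to $\partial D$.

Suppose that a component $\Gamma$ is closed and encloses $G$. Passing to the complement if needed, assume that $A$ lies just inside $\Gamma$. Translate $\Gamma$ by a small vector $t$ orthogonal to $\int_Gy$. This lowers $\int_A\rho_0$ by $|t|^2|G|$ and, by criticality, lowers $P$ by $|t|^2|\Gamma|$. After $\mathcal M$ is restored, the net change of $P$ is

$$-|t|^2(|\Gamma|-\lambda|G|)+o(|t|^2).$$

This is negative if $\lambda\le0$. If $\lambda>0$, then $C_0>0$, because $p>0$ at the point farthest from the origin. The identities $\int_\Gamma kp=|\Gamma|$ and $\int_\Gamma p=2|G|$ then give

$$
|\Gamma|-\lambda|G|=2C_0\int_G\operatorname{div}(y/\rho_0^2)>0 .
$$

Closed components are thus excluded.

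Each remaining arc cuts off a cap of weight $\ell_i\le1/2$, and $\operatorname{dist}(\mathcal M(A),\mathbb Z)\le\sum\ell_i$. Strict concavity gives $\sum f(\ell_i)>f(\mathcal M(A))$ unless there is only one arc.

For general $w$, the coarea formula gives $P(w)=\sum_nP(\{w\ge n\})$. Since $f\ge c\operatorname{dist}(\cdot,\mathbb Z)$, the function $\rho_0w$ is integrable. Strict subadditivity of $f$ modulo one finishes the proof. ∎

## IV. 3D rings

We now use scaled coordinates, still called $(y,s)$.

* In (F), divide $y$ and $s$ by $a_0$, and put $h=1+a_0x/R$.
* In (L), divide $y$ and $ds$ by $a(\theta)$, and put $h=1$. Since $da/ds=O(1/R)$, the metric is $a^2$ times the Euclidean one, up to relative errors $O(1/R)$.

In both cases $s$ runs over a circle $\mathbb T$ of length $2\pi R'$, with $R'$ comparable to $R$. Put $\delta=\Lambda^{-K-4}$ and $D_\delta=\{\rho_0>\delta\}$. By Eq. (3),

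$$
\mathcal E-\mathcal E_p\ge(1-o(1))\frac{a_0^3}2\int_{D_\delta\times\mathbb T}\rho_0\big(h|\nabla_yu|^2+h^{-1}|\partial_su|^2\big).\tag{7}
$$

In (L) one may replace $a_0^3$ by $a^3$ under the integral.

Let $\chi(y)$ be a smooth cutoff in $\rho_0/\delta$, equal to 0 for $\rho_0\le2\delta$ and to 1 for $\rho_0\ge3\delta$. The local winding and the mean winding of $u$ are

$$
w_u(y)=\frac1{2\pi}\oint j_s\,ds,\qquad \mathcal M(u)=\frac2\pi\int\chi\rho_0\,w_u\,dy .
$$

We write $\mathcal M_h$, for $u$ or for $w$, when the weight $\rho_0$ is replaced by $h\rho_0$.

**Lemma 2.** *Let $\mathcal E(u)\le C\Lambda$ and $\mathcal M(u)\to\ell$. Along a subsequence, $w_u$ converges in $L^1_{\rm loc}(D)$ to an integer-valued $w$ with $\mathcal M(w)=\ell$. If $T$ is a weak limit of the matrix measures $\rho_0\operatorname{Re}(\nabla\bar u\otimes\nabla u)/\pi\Lambda$, integrated over $s$, then*

$$
2\rho_0|\partial_ew|\le\alpha T_{ee}+\alpha^{-1}T_{ss}\tag{8}
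$$

*for every transverse unit vector $e$ and every $\alpha>0$. In particular,*

$$\liminf\frac{\mathcal E-\mathcal E_p}{\pi a_0^3\Lambda}\ge P(w).$$

*The same holds with $\mathcal M_h$ in place of $\mathcal M$.*

Inequality (8) is a form of the product estimate of Ref. [16]. The main point here is to control the region where the density vanishes.

*Proof.* We use Theorem 2.1 of Jerrard and Soner [17]. Let $u$ be an $H^1$ map on a planar domain and $\phi$ a compactly supported Lipschitz function. Let $e_0$ be the integral of $|\nabla u|^2/2+(1-|u|^2)^2/4\varepsilon^2$ over $\operatorname{supp}\phi$. For each $\tau\in(0,1]$ there is $\gamma>0$ such that

$$
\Big|\int\phi\det\nabla u\Big|\le(1+\tau)\|\phi\|_\infty\frac{e_0}{|\ln\varepsilon|}+C\varepsilon^\gamma\|\phi\|_{C^{0,1}}(1+e_0)(1+|\operatorname{supp}\phi|).
$$

Now $\pi\,\partial_ew_u=\oint\det(\partial_eu,\partial_su)\,ds$. Apply the theorem, with $\varepsilon'=\varepsilon/\delta$, on the slices spanned by $e$ and $s$, after stretching $s$ by $\alpha$. To handle periodicity, unroll $\mathbb T$ and use a cutoff supported on $n+1$ periods whose translates sum to $n$, with $n$ large and fixed. For any $\tau>0$, integration over the slices gives

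$$
\pi\Big|\int\phi\,\partial_ew_u\Big|\le\frac{(1+\tau)\|\phi\|_\infty}{2\Lambda}\int_{\operatorname{supp}\phi\times\mathbb T}\Big(\alpha|\partial_eu|^2+\frac{|\partial_su|^2}\alpha+C_\alpha\frac{(1-|u|^2)^2}{\varepsilon'^2}\Big)\tag{9}
$$

up to a negligible error. Here $\phi$ is supported in $D_\delta$, and its Lipschitz norm is at most a power of $\Lambda$. After weighting by $\rho_0$, the last term contributes only $O(\delta)$. Summing over dyadic shells of $\rho_0$, we get for vector fields $Z$ of the same class

$$
\Big|\int w_u\operatorname{div}Z\Big|\le C\sup\frac{|Z|}{\rho_0}+o(1).\tag{10}
$$

*Compactness.* On compact subsets of $D$ we have $\|\nabla w_u\|_1\le C\Lambda$. Mollification at scale $\Lambda^{-2}$ therefore changes $w_u$ by $o(1)$ in $L^1_{\rm loc}$. By Eq. (10) the mollified functions have locally bounded variation. So $w_u-n_\varepsilon\to w$ along a subsequence, for suitable integers $n_\varepsilon$.

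Outside a set of $y$ of area $O(1/\Lambda)$, the energy on the circle $\{y\}\times\mathbb T$ is at most $\Lambda^2$. On these circles, $\oint(1-|u|^2)^2$ and $\oint|1-|u|^2||\partial_su|$ are negligible. Hence $|u|\to1$ uniformly on them, and $w_u$ differs negligibly from the degree of $u$. Thus $w$ is integer valued. Localizing Eq. (9) gives Eq. (8). Choosing $\alpha$ close to $h$ and $e$ close to the direction of $Dw$ in Eq. (8), and using Eq. (7), gives the energy bound.

*The surface layer.* Let $\varrho_\sigma$ be the weight $\chi\rho_0$ or $\chi h\rho_0$, cut off smoothly to the layer $\rho_0<\sigma$. Integrate it radially inward from $|y|=1$, and cut off the result between $|y|=3/4$ and $|y|=1/2$. This gives $\varrho_\sigma=\operatorname{div}Z+\varrho'$, where $|Z|\le C\sigma\rho_0$ and $\varrho'=O(\sigma^2)$ is supported in $|y|\le3/4$. By Eq. (10),

$$\Big|\int\varrho_\sigma(w_u-n_\varepsilon)\Big|\le C\sigma+o(1).$$

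So the weighted mean of $w_u-n_\varepsilon$ converges to that of $w$. The integers $n_\varepsilon$ are then bounded, and we absorb them in $w$. ∎

The lower bound is attained by explicit states. Let $d(y)$ be smooth near the cross section of the container, with $|\nabla d|=1/h$ on $\{d=0\}$. Define

$$
u_d=\frac{\zeta}{\max(|\zeta|,\varepsilon)},\qquad \zeta=R'\big(e^{is/R'}-e^{-d/R'}\big).
$$

Then $|\zeta|$ is comparable to $(d^2+s^2)^{1/2}$ for $|s|\le\pi R'$, and $|\nabla u_d|\le C/\max(|\zeta|,\varepsilon)$. Near its zero line, $\zeta\simeq d+is$ is an isometric coordinate on the normal planes. The region $\varepsilon<|\zeta|\ll1$ gives the logarithmic energy, and the rest gives $O(1)$. Away from the core, $w_{u_d}$ is the indicator of $\{d>0\}$. By Eq. (3),

$$
\mathcal E(u_d)=\pi a_0^3\Lambda\,[P(\{d>0\})+o(1)],\qquad \mathcal M(u_d)\to\mathcal M(\{d>0\}),\tag{11}
$$

and likewise for $\mathcal M_h$. This is uniform over compact families of $d$. Restoring $N$ takes a factor $1+O(\varepsilon^2)$ and changes neither statement.

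We can now describe the currents with non-quantized angular momentum. Put

$$Y_R(\ell)=\inf\{P(w):\ w\text{ integer valued},\ \mathcal M_h(w)=\ell\}.$$

**Theorem 1.** *Let $U=0$ and let $R$ be fixed. For noninteger $\ell$, the minimizers of $E$ at $L_z=N\ell$ are stationary in a rotating frame, and*

$$\frac{E-E[\eta]}{\pi\Lambda}\to Y_R(\ell)>0 .$$

*Their local windings converge along subsequences to minimizers for $Y_R(\ell)$. Moreover $Y_R(1/2)<4/3$, and there is $c_R>0$ such that, for small $t$,*

$$
Y_R(1/2+t)\le Y_R(1/2)-c_R|t| .\tag{12}
$$

*Proof.* Minimizers exist because $N$ and $L_z$ are weakly continuous in the container (compare Ref. [18]). The two constraints are independent, since $-i\partial_\theta\psi=\ell\psi$ is impossible. Their multipliers are the chemical potential and the rotation rate.

If $\mathcal E=O(\Lambda)$, Eqs. (3) and (4) give $L_z/N=\mathcal M_h(u)+o(1)$. Lemma 2 then gives the lower bound.

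For the upper bound, truncate a competitor $w$ to finitely many levels. Dilate it slightly, which raises $P$ by at most the dilation factor, and approximate its level sets by smooth sets. Multiply $e^{in\theta}$, where $n$ is the lowest level, by the corresponding functions $u_d$, placed at distinct angles. Their cross energies are $O(1)$, so Eq. (11) gives the energy. Two further factors, the state of a small cap and its conjugate, can be slid in from outside the container. They adjust $L_z/N$ continuously to $\ell$ at arbitrarily small cost. This proves convergence. The limiting $w$ is a nonconstant minimizer, so $Y_R(\ell)>0$.

The outer half disk has $\mathcal M_h>1/2$. Some cap with $\beta>0$ therefore has $\mathcal M_h=1/2$, and so $Y_R(1/2)<4/3$.

Let $A$ be a nontrivial level set of a minimizer at $\ell=1/2$. By the coarea formula, $A$ minimizes $P$ at its own value of $\mathcal M_h$. Thus $k-2p/\rho_0=\lambda h$ on its boundary. Suppose that $\lambda=0$. A closed component is then excluded as in Lemma 1, by a translation that preserves $\mathcal M_h$ to first order. Any other component is a diameter, which has $P=4/3$. Hence $\lambda\ne0$.

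Deforming $A$ now gives $Y_R(1/2+t)\le Y_R(1/2)+\pi\lambda t/2+O(t^2)$ for both signs of $t$. The map $w\mapsto1-w$ shows that $Y_R(1/2+t)=Y_R(1/2-t)$, and Eq. (12) follows. ∎

At the corner, a vortex $w$ and an antivortex $1-w$ have the same energy and opposite nonzero slopes. This agrees with the two separated branches computed in Ref. [2].

### A. Weak link

For winding number $q$, current conservation suggests the neck speed and background phase

$$
v_0=\frac{\Omega R-q/R}{\langle(a_0/a)^4\rangle},\qquad \frac1R\frac{d\xi_q}{d\theta}=\Omega R-v_0\frac{a_0^4}{a^4},
$$

where the brackets denote the angular mean. The phase $\xi_q$ increases by $2\pi q$ around the ring.

In (F) we keep $q$ and $\Omega$ fixed and put $\kappa=0$. In (L) we assume that $|q|/R+|\Omega|R\le C\Lambda$ and that $a_0v_0/\Lambda\to\kappa\in\mathbb R$.

**Theorem 2.** *For small $\varepsilon$, $H$ has local minimizers $\psi_q$ and $\psi_{q+1}$ at fixed $N$. Their local winding numbers are $q$ and $q+1$, outside a set of $y$ of vanishing area. The infimum over all continuous paths between them at fixed $N$ satisfies*

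$$
\inf\,\max H-H[\psi_q]=\pi a_0^3\Lambda\,[F(\kappa)+o(1)].
$$

Since $n_w=n_0a_0^2$ and $R_w=a_0R_\perp$, this is Eq. (1).

*Proof.* Write $\psi=\eta e^{i\xi_q}u$ and $H_0=H[\eta e^{i\xi_q}]$. In the unscaled coordinates, with $\xi_s=\partial_s\xi_q$ and $h_1=1+x/R$, we have exactly

$$
H-H_0=\mathcal E(u)+\int\eta^2\Big(\frac{\xi_s}{h_1^2}-\Omega R\Big)j_s+\int(|\psi|^2-\eta^2)\Big(\frac{\xi_s^2}{2h_1^2}-\Omega R\,\xi_s\Big).\tag{13}
$$

By Eq. (4), the last term is a negligible multiple of $\sqrt{\mathcal E}$. In (F) the middle term is $O(\sqrt{\mathcal E})$.

In (L) the bracket of the middle term is $-v_0(a_0/a)^4+O(\Lambda/R)$. In scaled coordinates the powers of $a$ cancel, and this term becomes $-\pi^2a_0^4v_0\,\mathcal M(u)$ plus three errors:

* The $O(1/R)$ corrections give $O(\Lambda\sqrt{\mathcal E/R})=o(\sqrt{\Lambda\mathcal E})$, by Eq. (4).
* Replacing $\eta^2$ by $\rho$ on $D_\delta$ gives a negligible multiple of $\sqrt{\mathcal E}$.
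* The region $\chi\neq1$ has $\int\eta^2\le CR\delta^2$, so by Eq. (4) it gives $o(1+\mathcal E)$.

For bounded $\mathcal M$, both regimes therefore satisfy

$$
\mathcal H:=\frac{H-H_0}{\pi a_0^3\Lambda}=\frac{\mathcal E}{\pi a_0^3\Lambda}-\pi\kappa\mathcal M+o(1+\mathcal E/\Lambda).\tag{14}
$$

Lemmas 1 and 2 now give, uniformly for bounded $\ell$,

$$
\inf_{\mathcal M=\ell}\mathcal H\ge B(\ell)-o(1).\tag{15}
$$

*The two wells.* Both $n=0$ and $n=1$ are strict local minima of $B$. Choose small $\ell_0,c_0>0$ such that $n$ is the only minimum of $B$ on $|\ell-n|\le\ell_0$, and

$$B(n)+c_0<B(n\pm\ell_0)<F(\kappa).$$

The state $\eta e^{i\xi_{q+n}}$ has $\mathcal H=B(n)+o(1)$ and $\mathcal M=n+o(1)$. By Eq. (15), its connected component in $\{\mathcal H<B(n)+c_0\}$ lies in $|\mathcal M-n|<\ell_0$.

At fixed $\varepsilon$, the functional $H$ is coercive and is a compact perturbation of the kinetic energy. It therefore satisfies the Palais-Smale condition, and so does $\mathcal H-\lambda\mathcal M$. Ekeland's principle gives a minimizer $\psi_{q+n}$ in the component. It has $\mathcal H\to B(n)$, hence $\mathcal M\to n$ and $\mathcal E=o(\Lambda)$. Lemma 2 gives $w_u\to n$.

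*The barrier.* Every path crosses $\mathcal M=\ell_*$, so Eq. (15) gives the lower bound.

For the upper bound, use $u_d$ with $d=d_\beta/h$, and let $\beta$ decrease from $\beta_1$ to $-\beta_1$, where $\beta_1$ is close to $\pi/2$. Along this family $\mathcal H=B(\mathcal M)+o(1)$, by Eqs. (11) and (14).

At each end, translate the small circle $\{d=0\}$ out of the container. Then $u_d$ is a pure phase, which we interpolate linearly to $0$ or to $\xi_{q+1}-\xi_q$, keeping $\mathcal E=O(1)$. Finally, join the minimizers inside their components. If $\beta_1$ is close enough to $\pi/2$, all these end pieces stay below $F(\kappa)$ by a fixed amount. ∎

### B. The stationary state on the barrier

The mountain pass theorem gives a stationary state at the barrier height, but says nothing about its shape. We now show that a solitary wave in the link occupies this height.

**Theorem 3.** *In regime (L), with $U\neq0$, there is a stationary state $\psi_*$ with*

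$$H[\psi_*]-H[\psi_q]=\pi a_0^3\Lambda\,[F(\kappa)+o(1)].$$

*Along subsequences, its local winding tends to $q+1$ on a rotated cap $A_\beta$ with $\tan\beta=\kappa$, and to $q$ elsewhere. Its energy $\mathcal E$ concentrates on the boundary arc of this cap, at $\theta=0$.*

The proof rests on a lower bound for the force on states slightly away from the top. Put $c_1=|f''(\ell_*)|/4$ and $F=F(\kappa)$.

**Lemma 3.** *For each small $\sigma>0$ and all sufficiently small $\varepsilon$, no critical point of $\mathcal H-\lambda\mathcal M$ at fixed $N$ satisfies*

$$
\sigma/2\le|\mathcal M-\ell_*|\le\sigma,\qquad \mathcal H\le F+\sigma^2,\qquad|\lambda|\le c_1\sigma .
$$

*Proof.* Otherwise there are $\sigma_n\to0$ and, for each $n$, such points along a sequence $\varepsilon\to0$. Pass to limits $\ell_n$, $\lambda_n$, $w_n$ and $T_n$, keeping the variable $\theta$ in the measure $T_n$. Since $F-B(\ell_n)=O(\sigma_n^2)$, Eq. (14) and Lemmas 1 and 2 give

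$$
\limsup_{\varepsilon\to0}\frac{\mathcal E}{\pi a_0^3\Lambda}\le f(\ell_n)+C\sigma_n^2,\qquad \limsup_{\varepsilon\to0}\frac{\mathcal E_p}\Lambda\le C\sigma_n^2 .\tag{16}
$$

*Step 1: deforming the state.* Let $X$ be a smooth vector field with compact support in $D$. Let $\Phi_t$ be its flow, and put $u_t=u\circ\Phi_t^{-1}$, with $s$ unchanged. Let $T_{n,t}$ be the limiting measure for $u_t$, and define

$$
e_n(t)=\frac12\int\frac{a^3}{a_0^3}\operatorname{tr}T_{n,t},\qquad M_n(t)=\mathcal M(w_n\circ\Phi_t^{-1}),\qquad g_n=e_n-f(M_n).
$$

A change of variables shows that these functions are smooth for small $t$, uniformly in $n$. Lemmas 1 and 2 applied to $u_t$ give $g_n\ge0$. Equation (16) gives $g_n(0)\le C\sigma_n^2$, with $C$ independent of $X$.

*Step 2: stationarity.* Extend $\mathcal H$ to other particle numbers by Eq. (13), and let $\mu'$ be the multiplier of $N$. Differentiate $\mathcal H-\lambda\mathcal M-\mu'N$ along $u_t$ at $t=0$, and let $\varepsilon\to0$. By Eq. (3), the coefficients converge together with their transverse derivatives on the support of $X$. The contributions are as follows.

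* The kinetic term gives $e_n'(0)$, and the potential term gives $O(\sigma_n^2)$.
* The flow term and $-\lambda\mathcal M$ give $-(\pi\kappa+\lambda_n)M_n'(0)$. Indeed, the error coefficients in Eq. (14) and their transverse derivatives are $O(\Lambda/R)$ on this support.
* The last term of Eq. (13) gives zero.
* The constraint gives $O(\sigma_n^2)$. To see this, test the equation with $u$. This bounds $|\mu'|$ by $C\sqrt{\mathcal E_p/R}/(\varepsilon\Lambda)$ plus a power of $\Lambda$. Also $|dN/dt|\le C\varepsilon\sqrt{R\mathcal E_p}$. The product is at most $C\mathcal E_p/\Lambda+o(1)$.

Consequently,

$$
g_n'(0)+[B'(\ell_n)-\lambda_n]\,M_n'(0)=O(\sigma_n^2).\tag{17}
$$

*Step 3: the limiting vortex.* Let $n\to\infty$. Lemma 2 for a diagonal sequence, together with the equality case of Lemma 1, gives $w_n\to A$ along a subsequence. Here $A$ is a rotated cap with $\mathcal M(A)=\ell_*$. Let $\Gamma$ be its arc.

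The limit $T$ of $T_n$ satisfies Eq. (8) and $\frac12\int(a/a_0)^3\operatorname{tr}T\le P(A)$. Taking $e=\nu$ and $\alpha=1$ shows that $T$ is carried by $\Gamma\times\{\theta=0\}$ and has no tangential component. Varying $\alpha$ then shows that $T_{\nu\nu}=T_{ss}=\rho_0$ per unit length of $\Gamma$.

Choose $X=\phi\nu$ on $\Gamma$, with $\phi$ compactly supported, and extend it constantly along the normals near $\Gamma$. This keeps the vortex core circular to first order (compare Ref. [19]). Put $J_t=|(D\Phi_t)^{-\mathsf T}\nu|$, so that $J_t=1+O(t^2)$.

Per unit length of $\Gamma$, the deformed energy contains the factor $(J_t^2+1)/2$ where $P(\Phi_tA)$ contains $J_t$. These differ by $O(t^4)$. The second variation of weighted length therefore gives

$$
\lim g_n''(0)=\int_\Gamma\big[\rho_0\phi'^2-(2+2\kappa^2\rho_0)\phi^2\big]-f''(\ell_*)\Big(\frac2\pi\int_\Gamma\rho_0\phi\Big)^2.\tag{18}
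$$

The right side vanishes for the normal velocity of the family $A_\beta$, which is proportional to $\phi_0=1+|y|^2$. This follows by differentiating Eq. (6) along the family and integrating against $\rho_0\phi_0$.

Since $\rho_0$ vanishes linearly at the ends of $\Gamma$, logarithmic cutoffs approximate $\phi_0$ in this quadratic form. For any $\tau>0$ we can thus choose $X$ so that Eq. (18) is below $\tau$. At the same time $\lim M_n'(0)\ge c>0$, with $c$ independent of $\tau$.

*Step 4: conclusion.* For large $n$ we have $g_n''\le2\tau$ on a fixed interval around zero. Since $g_n\ge0$, this implies

$$|g_n'(0)|\le2\sqrt{\tau g_n(0)}\le C\sqrt\tau\,\sigma_n .$$

On the other hand, $|B'(\ell_n)-\lambda_n|\ge c_1\sigma_n-O(\sigma_n^2)$. For small $\tau$ these bounds contradict Eq. (17). ∎

*Proof of Theorem 3.* Fix a small $\sigma$. Choose $\Delta_\varepsilon\to0$ so that the path of Theorem 2 has $\mathcal H<F+\Delta_\varepsilon/2$, and so that $\mathcal H>F-\Delta_\varepsilon/2$ whenever $\mathcal M=\ell_*$. Suppose that there is no stationary state in

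$$
\mathcal S=\{|\mathcal M-\ell_*|\le\sigma,\ |\mathcal H-F|\le\Delta_\varepsilon\}.
$$

By the Palais-Smale condition, $\|d\mathcal H\|\ge2\iota$ on $\mathcal S$ for some $\iota>0$. By Lemma 3, after reducing $\iota$, we also have $\|d\mathcal H-\lambda\,d\mathcal M\|\ge2\iota$ for $|\lambda|\le c_1\sigma$ on the part $|\mathcal M-\ell_*|\ge\sigma/2$.

At each point of this part, the element of least norm in this segment of gradients gives a descent direction for all of them. A partition of unity yields a bounded, locally Lipschitz field $V$, tangent to the constraint, such that

$$
d\mathcal H(V)\le-\iota\ \text{ on }\mathcal S,\qquad d\mathcal H(V)\le-c_1\sigma|d\mathcal M(V)|\ \text{ where }|\mathcal M-\ell_*|\ge\sigma/2 .
$$

Cut $V$ off outside $\mathcal S$, leaving it unchanged where $|\mathcal M-\ell_*|\le3\sigma/4$ and $|\mathcal H-F|\le\Delta_\varepsilon/2$. Move the path along this field.

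For small $\varepsilon$, the points of the path above $F-\Delta_\varepsilon$ start in $|\mathcal M-\ell_*|<\sigma/4$. Reaching $3\sigma/4$ would lower their energy by at least $c_1\sigma^2/4>\Delta_\varepsilon$. Until then, they descend at rate at least $\iota$ while above $F-\Delta_\varepsilon/2$. In finite time the whole path therefore has $\mathcal H\le F-\Delta_\varepsilon/2$. Its endpoints have not moved, so it still crosses $\mathcal M=\ell_*$. This is a contradiction.

Letting $\sigma\to0$ slowly with $\varepsilon$ gives stationary states with $\mathcal M\to\ell_*$ and $\mathcal H\to F$. The equality argument in Step 3 gives their shape and position. ∎

## V. Conclusions

We have proved, in the Thomas-Fermi limit, that solitary waves in the weak link set the barrier between winding numbers, as Ref. [2] proposed on numerical grounds. The barrier is the explicit function (1), it is optimal over all paths, and in a long ring it is occupied by a stationary vortex arc. At $\kappa=0$ it reproduces the logarithmic term of the estimate in Ref. [4], which is therefore exact to leading order.

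The dependence on the flow is strong. We have $F(0)=4/3$, $F(1)=2-\pi/2$, and $F\simeq4/(3\kappa^2)$ for large $\kappa$. The barrier for the reverse slip is $F(\kappa)+\pi\kappa=F(-\kappa)$. The barrier thus falls to any prescribed fraction of its height at speeds of order $\hbar\Lambda/mR_w$. This is Feynman's scale, and it is smaller than the speed of sound by a factor of order $\varepsilon\Lambda$. Since $F>0$, both currents remain metastable at every speed on this scale.

These results hold to leading order in $\Lambda$, and the corrections may be sizable in present experiments. They do not locate the larger speed at which the barrier finally vanishes.
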